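\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbb P}
\newcommand{\sco}{\mathscr O}
\newcommand{\tH}{\mathrm H}
\newcommand{\h}{\mathrm h}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1.}\quad{\itshape #2}\par\medskip\noindent}

\begin{document}

\title[Vector bundles with $c_1\le 11n/9$ on $\p^n$]{Globally generated vector bundles with $c_1\le 11n/9$ on $\p^n$, $n\gg0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

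\begin{abstract}
We classify the globally generated vector bundles with $c_1\le 11n/9$ on $\p^n$, for all sufficiently large $n$. Up to the usual operations with trivial bundles, the indecomposable ones are the line bundles, $\Omega_{\p^n}(2)$, and the duals of the kernels of their evaluation morphisms. For bundles with $\tH^q_*=0$, $2\le q\le n-3$, we obtain the same list for every $n$ and $c_1\le 2n-66$. This second bound is optimal up to the additive constant. A quantitative form of Le Potier's vanishing theorem, which is needed in the proof, is established in an appendix.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper deals with globally generated vector bundles on $\p^n$, over an algebraically closed field of characteristic $0$, whose first Chern class is allowed to exceed $n$ by a fixed proportion of $n$. The classification is known for $c_1\le3$ by the work of Sierra and Ugaglia \cite{su}, \cite{su2} and of Anghel and Manolache \cite{am}. Anghel, Coand\u a and Manolache settled the case $c_1=4$ in \cite{acm1}, the case $c_1=5$, $n=3$ in \cite{acm3}, and the case $c_1=5$, $n\ge4$ in \cite{acm}. They conjectured an answer for $c_1\le n-1$ \cite[Conjecture~0.3]{acm1}. In \cite{acm} they raised the problem of the range $c_1\le n$, and pointed out that their method, which starts from a classification on $\p^3$, is unlikely to go beyond $c_1=5$.

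If $E$ is globally generated, let $P(E)$ be the dual of the kernel of $\tH^0(E)\otimes\sco\to E$. We prove:

\begin{thm}\label{T:main}
There is an integer $n_0$ with the following property. Let $E$ be an indecomposable globally generated vector bundle on $\p^n$, $n\ge n_0$, with $c_1\le 11n/9$ and $\tH^i(E^\vee)=0$, $i=0,1$. Then $E$ is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $\sco_{\p^n}(c_1)$;
\item[(ii)] $P(\sco_{\p^n}(c_1))$;
\item[(iii)] $\Omega_{\p^n}(2)$;
\item[(iv)] $\Omega^{n-2}_{\p^n}(n-1)=P(\Omega_{\p^n}(2))$.
\end{enumerate}
\end{thm}

The hypothesis on $E^\vee$ is the customary normalization. Every globally generated bundle is obtained from one satisfying it by factoring out a trivial subbundle and adding a trivial summand \cite[Lemma~1.2]{acm1}. Some restriction on $n$ is necessary, because of the exceptional bundles with $c_1=5$ on $\p^5$ that occur in \cite{acm}.

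The proof goes through the condition
\begin{equation}\tag{$*$}
\tH^q_*(E)=0\quad\text{for }2\le q\le n-3 .
\end{equation}
Under this condition the classification holds in a much larger range.

\begin{thm}\label{T:inner}
Let $E$ be a globally generated vector bundle on $\p^n$ satisfying $(*)$, with $c_1\le 2n-66$ and $\tH^i(E^\vee)=0$, $i=0,1$. Then $E\simeq A\oplus P(B)\oplus E_0$, where $A$ and $B$ are direct sums of ample line bundles and $E_0$ is $0$, $\Omega_{\p^n}(2)$ or $\Omega^{n-2}_{\p^n}(n-1)$.
\end{thm}

The coefficient $2$ cannot be improved. The kernel of
\[
(X_0,\dots,X_{n-1},X_n^2)\colon n\sco(2)\oplus\sco(1)\lra\sco(3)
\]
is globally generated, by the Koszul complex. It satisfies $(*)$, has $c_1=2n-2$, and is not a direct sum of bundles from the above list.

\medskip

Theorem~\ref{T:inner} is proved in Section~\ref{S:inner}. The spaces $\tH^0(E_\ell(-1))$ form a bundle of rank $c_1$ on the Grassmannian of lines, whose dimension is $2n-2$, so its top Chern classes vanish. Du, Gao and Zhang \cite{dgz} have exploited such rank conditions for uniform bundles, by a $2$-adic method. We use them to construct a closed $1$-form on the complement of a line arrangement. Two other steps of that section adapt ideas of Evans and Griffith \cite{eg} (order ideals) and of Kumar, Peterson and Rao \cite{kpr} (powers of a monad).

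In Section~\ref{S:small} we remove the large Chern roots of $E$ by splitting off line bundles on a linear subspace of dimension $n-o(n)$. The tools are the theory of totally positive sequences and the ruled surface argument of Barth and Van de Ven \cite{bv}. The bundles that remain satisfy the vanishing theorem of Appendix~\ref{A:van}, which rests on Arapura's bound for the Frobenius amplitude \cite{ar}.

In Section~\ref{S:main} we deduce $(*)$. The main point is an upper bound for the ranks of the terms of a Horrocks complex. It is suggested by the theory of Eisenbud and Schreyer \cite{es}, and proved by tensoring with truncated polynomial rings.

\medskip

The statement one would like to have is Theorem~\ref{T:main} with $2n-3$ in place of $11n/9$. We do not prove it. By Theorem~\ref{T:inner}, what is missing, up to an additive constant, is condition $(*)$ for $11n/9<c_1<2n$. The constant $11/9$ comes only from Prop.~\ref{P:betti}. Moreover, our $n_0$ is not explicit, so the results of \cite{acm} in low dimension are not recovered.

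\medskip
\noindent{\bf Notation.}\quad (i) By the Lefschetz principle we work over $\C$, except in the appendix, where we reduce modulo $p$. We write $m\mathscr F$ for a direct sum of $m$ copies of $\mathscr F$, $\mathscr F_Y$ for a restriction, $\h^q$ for $\dim\tH^q$, and $\tH^q_*(\mathscr F)$ for $\bigoplus_l\tH^q(\mathscr F(l))$.

(ii) The hyperplane class is $h$, and characteristic classes on $\p^n$ are viewed as integers. The Schur polynomial $s_\lambda(E)$ is taken in the Chern roots of $E$. Thus $c_j=s_{(1^j)}$, and $s_j=s_{(j)}$ is the complete symmetric polynomial.

(iii) If $L$ is a direct sum of line bundles $\sco(t)$, the integers $t$ are its \emph{twists}. We denote by $L_t$, $L_{\ge t}$, $L_{<t}$ the sums of the summands with the indicated twists. A complex of such bundles is \emph{minimal} if no entry of its differentials is a non-zero constant.

\section{Preliminaries}\label{S:prelim}

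We collect here the standard facts that will be used.

\begin{remark}\label{R:P}
Let $E$ be a globally generated vector bundle of rank $r$ on $\p^n$.

(a) $P(E)$ is globally generated, $c_j(P(E))=s_j(E)$, and $\tH^i(P(E)^\vee)=0$ for $i=0,1$. If $\tH^i(E^\vee)=0$ for $i=0,1$, then $P(P(E))\simeq E$; see \cite[Section~1]{acm}. Serre duality gives
\begin{equation}\label{E:dual}
\tH^q(P(E)(l))\simeq\tH^{n-1-q}(E(-l-n-1))^\vee,\qquad 1\le q\le n-2 .
\end{equation}

(b) Griffiths' vanishing theorem \cite[Section~7.3]{laz} says that
\begin{equation}\label{E:griff}
\tH^q((S^kE)(l))=0\quad\text{for } q\ge1,\ k\ge0,\ l\ge c_1-n .
\end{equation}
Applying it to $E$ and to $P(E)$, one sees that $(*)$ holds if $2c_1\le n$.

(c) One has $s_\lambda(E)\ge0$ for $|\lambda|\le n$ \cite[Example~12.1.7]{fu}. The same is then true for skew Schur polynomials. The sequence $s_0=1,s_1,\dots,s_n$ is log-concave without internal zeros, by the Khovanskii--Teissier inequalities \cite[Section~1.6]{laz} on $\p(E)$.

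(d) Let $\pi\colon\mathbb G\to\p^n$ be the Grassmann bundle of rank $k$ quotients of $E$, with universal quotient $Q$. For $\lambda$ with at most $k$ rows, $\pi_*(c_k(Q)^{r-k}s_\lambda(Q))=s_\lambda(E)$ \cite[Section~14.2]{fu}. If $f^\lambda$ is the number of standard tableaux of shape $\lambda$, it follows that
\begin{equation}\label{E:N}
N_j:=\int_{\mathbb G}c_k(Q)^{r-k}c_1(Q)^jh^{n-j}=\sum_{|\lambda|=j,\ \lambda_{k+1}=0}f^\lambda s_\lambda(E),\qquad 0\le j\le n .
\end{equation}
\end{remark}

\begin{lemma}\label{L:lift}
Let $E$ be a globally generated vector bundle on $\p^n$. Then $E$ satisfies $(*)$ as soon as one of the following bundles does: $P(E)$; the quotient of $E$ by a subbundle which is a direct sum of line bundles; the restriction of $E$ to a linear subspace of dimension $\ge5$.
\end{lemma}

\begin{proof}
The first case follows from \eqref{E:dual}, and the second is clear. If $H$ is a hyperplane and $\tH^q_*(E_H)=0$, with $1\le q\le n-2$, then an equation of $H$ acts surjectively on $\tH^q_*(E)$ and injectively on $\tH^{q+1}_*(E)$. Both modules have finite length, so they vanish. The third case follows by induction.
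\end{proof}

The next lemma goes back to Horrocks \cite{ho}.

\begin{lemma}\label{L:horrocks}
Let $F$ be a vector bundle on $\p^m$, and let $a,b\ge0$ satisfy $a+b<m$.

\emph{(a)} If $\tH^q_*(F)=0$ for $b<q<m-a$, then $F$ is quasi-isomorphic to a minimal complex $L^{-a}\to\dots\to L^b$ of direct sums of line bundles.

\emph{(b)} For any such complex, minimal or not, the $q$th cohomology module of $\tH^0_*(L^\bullet)$ is $\tH^q_*(F)$, for $q\le b$.
\end{lemma}

\begin{proof}
(a) The local cohomology of the complex of graded modules $\tau_{\le b}\mathrm R\Gamma_*(F)$ vanishes in degrees $\le m-a$. By the Auslander--Buchsbaum formula, its minimal free resolution lies in degrees $-a,\dots,b$. Sheafify this resolution.

(b) In the hypercohomology spectral sequence, the modules $\tH^m_*(L^j)$ have total degree $\ge m-a>b$.
\end{proof}

Finally, if a vector bundle $F$ on $\p^m$ has splitting type $(a_i)$ on some line, then restriction to successive hyperplanes gives
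\begin{equation}\label{E:h0}
\h^0(F(l))\le\textstyle\sum_i\h^0(\sco_{\p^m}(a_i+l)) .
\end{equation}

\section{The case where condition $(*)$ holds}\label{S:inner}

We prove Theorem~\ref{T:inner} in this section. Its numerical part is the following lemma.

\begin{lemma}\label{L:chern}
Let $T\ge2$, and let $E$ be a globally generated vector bundle on $\p^n$ whose class in the Grothendieck group is
\[
e_0[\sco]+\textstyle\sum_{t=1}^T\bigl(e_t[\sco(t)]-e_{-t}[\sco(-t)]\bigr),\qquad e_t\in\mathbb Z .
\]
If $c_1\le 2n-2T^2-2T-4$, then $e_t\ge0$ for $|t|\ge3$, $e_{\pm2}\ge-1$, and $e_2$, $e_{-2}$ are not both negative.
\end{lemma}

\begin{proof}
Let $G$ be the Grassmannian of lines $\ell\subset\p^n$. Let $u,v$ be the Chern roots of the bundle $\mathscr Q$ on $G$ with fibres $\tH^0(\sco_\ell(1))$. Since $\tH^1(E_\ell(-1))=0$ for every $\ell$, the spaces $\tH^0(E_\ell(-1))$ form a vector bundle $\mathscr A$ of rank $c_1$ on $G$.

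Put $J_t=\{0,\dots,t-1\}$ for $0<t\le T$ and $J_t=\{t,\dots,-1\}$ for $-T\le t<0$. For $j\in J_t$ put
\[
\lambda_{t,j}=\tau+(t-1-j)u+jv,\qquad\text{and let}\quad R=\prod_{t,j}\lambda_{t,j}^{e_t} .
\]
The rational function $R(\tau,u,v)$ is homogeneous of degree $c_1$. The cohomology of $\sco_\ell(t-1)$ is $S^{t-1}\mathscr Q$, in degree $0$, if $t>0$. It is $(S^{-t-1}\mathscr Q\otimes\det\mathscr Q)^\vee$, in degree $1$, if $t<0$. Hence $R(1,u,v)$ is the total Chern class of $\mathscr A$.

Expand $R$ as a power series in $u,v$, and let $R_0$ be the sum of the terms of degree $\le c_1$. It is a form of degree $c_1$ in $\tau,u,v$. The remaining terms vanish in $\tH^*(G,\Q)$, whose relations are generated by $(u^i-v^i)/(u-v)$, $i=n+1,n+2$. Thus, with $\Phi=(u-v)R$ and $\Phi_0=(u-v)R_0$,
\begin{equation}\label{E:cong}
\Phi_0-\Phi\in(u^{n+1},v^{n+1})\,\Q(\tau)[[u,v]] .
\end{equation}

We now regard $(\tau:u:v)$ as coordinates on $\p^2$, and denote by $\iota$ the involution exchanging $u$ and $v$. The rational function $f=R_0/R$ is $\iota$-invariant. It takes the value $1$ at $o=(1:0:0)$, and it vanishes along the lines $\lambda_{t,j}=0$ with $e_t<0$. Let $D=(u-v)\prod\lambda_{t,j}$, of degree $\delta=T^2+T+1$. Our hypothesis reads $c_1+2\delta\le2n-2$. The $1$-form
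\[
\omega=D\Phi\,df=D\,d\Phi_0-\Phi_0D\,d\Phi/\Phi
\]
has polynomial coefficients, of degree $c_1+\delta$. It does not change if $\Phi_0$ is replaced by $\Phi_0-\Phi$. By \eqref{E:cong}, its coefficients lie in the primary ideal $(u^n,v^n)$ of $\Q[\tau,u,v]$. Since $c_1+\delta<2n$, there is a unique decomposition $\omega=\omega_1+\omega_2$ with $\omega_1$ divisible by $u^n$ and $\omega_2$ divisible by $v^n$.

\claim{1}{$\eta=\omega_1/(D\Phi)$ is a closed rational $1$-form on $\p^2$, and $df=\eta+\iota^*\eta$. If $e_t<0$, then $\eta$ is regular at the generic point of the line $\lambda_{t,j}=0$ and restricts to zero on it.}
Indeed, the contractions of $\omega_1$ and $-\omega_2$ with the Euler vector field are equal. They are therefore divisible by $u^nv^n$, and they have degree $<2n$, so they vanish. Hence $\eta$ descends to $\p^2$. Next, put
\[
\Theta(\psi)=D\,d\psi-(dD+D\,d\Phi/\Phi)\wedge\psi=D^2\Phi\,d\bigl(\psi/(D\Phi)\bigr).
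\]
Then $\Theta(\omega_1)=-\Theta(\omega_2)$ is divisible by $(uv)^{n-1}$, and its coefficients have degree $c_1+2\delta-1<2n-2$. So it is zero, and $\eta$ is closed. The uniqueness of the decomposition gives $\omega_2=\iota^*\omega_1$, whence the formula for $df$.

Finally, for $\lambda=\lambda_{t,j}$ one has $\omega\wedge d\lambda=\lambda\psi$, where the coefficients of $\psi$ are polynomials. They lie in $(u^n,v^n)$, because $\lambda\notin(u,v)$. By uniqueness again, $\lambda$ divides $\omega_1\wedge d\lambda$. If $e_t<0$, then $D\Phi$ has order $\le0$ along $\lambda=0$, and the last assertion follows.

\medskip

Put $\mu_j=\sum_{t:\,j\in J_t}e_t$ for $-T\le j<T$, so that $\sum\mu_j=c_1$. Call $j$ \emph{large} if $\mu_j>n-T$.

\claim{2}{If $e_t<0$ and $j\in J_t$, then $j$ or $t-1-j$ is large. If $e_t\le-2$, then every $j\in J_t$ is large.}
Indeed, $\eta$ is defined over $\Q$, so its residues along the lines of $D=0$ are rational. Small loops around these lines generate the first homology group of their complement. Hence $\eta$ has purely imaginary periods, and $g=\re\int\eta$ is single valued.

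Blow up all the singular points of the curve $uvD=0$. Its total transform has normal crossings. Call a component of it \emph{flat} if $\eta$ is regular at its generic point and restricts to zero on it. The function $g$ has a constant value on each flat component. These values agree on two flat components that meet, because $\eta$ is regular at the point of intersection.

The line $u=0$ is flat, and we normalize $g$ to be $0$ on it. By Claim~1 the lines $\lambda_{t,j}=0$ with $e_t<0$ are flat; let $\gamma_{t,j}$ be the corresponding values. The exceptional curve over a point $p$ is flat if the coefficients of $\omega_1$ vanish at $p$ to order at least $\operatorname{ord}_p(D\Phi)$. We apply this to three kinds of points.

At $o$, the order of $D\Phi$ is $2\le n$. So $g$ and $\iota^*g$ vanish on the exceptional curve over $o$, and therefore $\re f=1+g+\iota^*g$. Consequently
\[
\gamma_{t,j}+\gamma_{t,t-1-j}=-1\quad\text{if } e_t<0 .
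\]

At $(-j:0:1)$, where $\lambda_{t,j}=0$ meets $u=0$, the order of $D\Phi$ is at most $\mu_j+T$. Thus $\gamma_{t,j}=0$ unless $j$ is large. This proves the first assertion, and also the second one when $|t|=1$.

At $(1-t:1:1)$, which lies on all the lines $\lambda_{t,j}=0$, $j\in J_t$, the order of $D\Phi$ is $|t|(e_t+1)+2$. If $|t|\ge2$ and $e_t\le-2$, this is $\le0$. Then all the $\gamma_{t,j}$ are equal, hence equal to $-1/2$, and Claim~2 follows.

\medskip

By Claim~2, each $j$ is either large or satisfies $\mu_j\ge-T$. Two large indices would give $c_1>2(n-T)-(2T-2)T=2n-2T^2$. So there is at most one large index. The lemma now follows from Claim~2, because $J_2\cap J_{-2}=\emptyset$ and because $j\mapsto t-1-j$ has at least two orbits on $J_t$ when $|t|\ge3$.
\end{proof}

The second lemma will allow us to eliminate cancellations in the Grothendieck group.

\begin{lemma}\label{L:order}
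Let $0\to L^{-2}\to L^{-1}\to L^0\to E'\to0$ be a minimal resolution of a vector bundle on $\p^n$ by direct sums of line bundles. Let $U$ be the sum of $k$ of the summands of $L^0$.

\emph{(a)} The degeneracy locus of $U\to E'$ has dimension $\le k$.

\emph{(b)} If $k\le2n-2$ and the twists of $U$ are positive, then, for a general line $\ell$, the map $\tH^0(U_\ell(-1))\to\tH^0(E'_\ell(-1))$ has rank $\ge k$.
\end{lemma}

\begin{proof}
Pull everything back to $\C^{n+1}\setminus\{0\}$. Let $\sigma_1,\dots,\sigma_k$ be the homogeneous basis of $U$, with twists $t_1,\dots,t_k$. For $c\in\p^{k-1}$ let $Z_c\subset\C^{n+1}$ consist of the origin and of the points where $\sum c_i\sigma_i$ maps to zero in $E'$. We show that $\dim Z_c\le2$ for all $c$.

The set of pairs $(x,c)$ with $x\in Z_c$ and $\dim_xZ_c\ge3$ is closed, and it is stable under the action of $\C^*$ defined by the grading. If it is not empty, it contains a fixed point $(0,c)$. Then $\sum c_i\sigma_i$ is homogeneous and defines a direct summand $\sco(t)$ of $L^0$. There is a generically finite morphism from a smooth projective surface $Y$ to $\p^n$ such that $\sco_Y(t)\to L^0_Y$ factors through $L^{-1}_Y/L^{-2}_Y$.

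By minimality, the composite $L^{-1}\to L^0\to\sco(t)$ vanishes on $L^{-1}_{\ge t}$. So the identity of $\sco_Y(t)$ factors, in the derived category, through the pull-back of the quotient complex $L^{-2}_{<t}\to L^{-1}_{<t}$, placed in degrees $-1,0$. This is impossible, since $\tH^0(\sco_Y(l))=\tH^1(\sco_Y(l))=0$ for $l<0$ by Kawamata--Viehweg vanishing.

Therefore $\bigcup_cZ_c$ has dimension $\le k+1$, which proves (a). Likewise $\bigcup_c(Z_c\times Z_c)$ has dimension $\le k+3$, and this is $<2n+2$ in case (b). Choose a general pair $(x,y)$ and a linear form $z$ with $z(x)=z(y)=1$. The images of the sections $z^{t_i-1}\sigma_i$ are then linearly independent on the line joining $[x]$ and $[y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inner}]
Note that $n\ge33$. By Lemma~\ref{L:horrocks}, $E$ is quasi-isomorphic to a minimal complex $L^{-2}\to L^{-1}\to L^0\to L^1$. Let $E'$ be the cokernel of $L^{-1}\to L^0$, so that
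\[
0\lra E\lra E'\lra L^1\lra0 .
\]
The evaluation morphism of $E$ lifts to the kernel of $L^0\to L^1$. Hence $P(E)^\vee$ is quasi-isomorphic to the complex
\begin{equation}\label{E:M}
L^{-2}\lra L^{-1}\oplus(\tH^0(E)\otimes\sco)\lra L^0\lra L^1 ,
\end{equation}
placed in degrees $-1,\dots,2$. Dualizing it and cancelling trivial summands, one gets a minimal complex $K^{-2}\to\dots\to K^1$ for $P(E)$. Here $K^j=(L^{-1-j})^\vee$, up to trivial summands when $j=-1,0$. The situation is symmetric in $(E,L)$ and $(P(E),K)$, and each claim below applies to both pairs.

Let $t$ (resp.\ $t'$) be the least integer $\ge2$ which bounds from above the twists of $L^1$ (resp.\ $K^1$).

\claim{1}{$t\le5$.}
Indeed, we may assume that $L^1_t\neq0$. Put $k=\lfloor(n-1)/3\rfloor$. The $k$th symmetric power of \eqref{E:M} lies in degrees $-k,\dots,2k$. Its last term is $S^kL^1$, and its last differential has no non-zero constant entry. By Lemma~\ref{L:horrocks}(b), $\tH^{2k}((S^kP(E))^\vee(-kt))\ne0$. Serre duality and \eqref{E:griff} give $kt\le c_1$. Since $c_1<6k$, the claim follows.

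\claim{2}{$U=L^0_{\ge t}$ maps injectively to $E$, and $2\rk U\le c_1$. The twists of $L^{-1}$ are $\le t-2$, and those of $L^{-2}$ are $\le t-3$.}
Indeed, $U\to L^1$ is zero by minimality. By Lemma~\ref{L:order}(a), any sum $U_0$ of at most $n-1$ summands of $U$ injects into $E$. As $E/U_0$ is globally generated, $2\rk U_0\le c_1(U_0)\le c_1$. So $\rk U<n-1$, and we may take $U_0=U$.

Now $L^{-1}_{\ge t-1}$ is mapped into the kernel of $U\to E$, hence to zero. Its inclusion in $L^{-1}$ thus factors through $L^{-2}$, and minimality forces $L^{-1}_{\ge t-1}=0$. The last assertion follows, because $L^{-2}\to L^{-1}$ is injective and minimal.

\claim{3}{$t=t'=2$ and $\rk L^1_2+\rk K^1_2\le1$.}
Indeed, let $U'=K^0_{\ge t'}$ and $k=\max(\rk U,\rk U')$. Restrict to a general linear subspace $\Lambda$ of dimension $n-k-1\ge32$. By Lemma~\ref{L:order}(a), $U_\Lambda$ and $U'_\Lambda$ are subbundles of $E_\Lambda$ and $P(E)_\Lambda$. The dual $P_1$ of the kernel of $\tH^0(E)\otimes\sco_\Lambda\to E_\Lambda/U_\Lambda$ is globally generated, and it is an extension
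\[
0\lra U^\vee_\Lambda\lra P_1\lra P(E)_\Lambda\lra0 .
\]
The subbundle $U'_\Lambda$ lifts to $P_1$. The quotient $P_2=P_1/U'_\Lambda$ is globally generated, with $c_1(P_2)\le c_1-2k\le2\dim\Lambda-64$. Its class is the restriction of $\sum(-1)^j[K^j]+[U^\vee]-[U']$. By Claims~1 and~2, this class has the form considered in Lemma~\ref{L:chern}, with $T=5$, $e_{t'}=-\rk K^1_{t'}$ and $e_{-t}=-\rk L^1_t$. That lemma proves the claim.

\medskip

By Claim~2 and duality, the twists of $L^{-1}$ are $\le0$ and those of $L^0$ are $\ge0$. Those of $L^1$ and of $(L^{-2})^\vee$ belong to $\{1,2\}$.

\claim{4}{$L^{-2}_{-1}=0$.}
Indeed, suppose that it has rank $k\ge1$. It is a subbundle of the trivial bundle $L^{-1}_0$, so the latter has rank $\ge n+k$. Since $\rk L^{-2}\le k+1$, the image of $L^{-1}_0$ in $L^0_{\ge1}$ has rank $\ge n-1$. Thus the kernel of $L^0_{\ge1}\to E'$ has rank $\ge n-1$. By Lemma~\ref{L:order}(a) so does the image, and therefore $\rk L^0_{\ge1}\ge2n-2$.

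The image lies in the preimage $E''\subset E'$ of $L^1_2$, and $\h^0(E''_\ell(-1))\le c_1+2$ for every line $\ell$. Lemma~\ref{L:order}(b) gives $2n-2\le c_1+2$, a contradiction.

\medskip

By symmetry $L^1_1=0$. Replacing $E$ by $P(E)$ if necessary, we may therefore assume that $L^{-2}=0$ and that $L^1$ is $0$ or $\sco(2)$. Write $L^{-1}=B^\vee$ and $L^0=A\oplus L^0_0$, with $A=L^0_{\ge1}$. Since $\tH^i(E'^\vee)=0$ for $i=0,1$, the morphism $(L^0_0)^\vee\to B$ is the evaluation morphism of $B$. By minimality $B$ has no trivial summand. The morphism $A^\vee\to B$ factors through the evaluation morphism, so $E'\simeq A\oplus P(B)$. If $L^1=0$, we are done.

Otherwise $E$ is the kernel of an epimorphism $\phi\colon A\oplus P(B)\to\sco(2)$ which vanishes on $A_{\ge2}$. Let $Z$ be the common zero locus of the linear forms defining $\phi$ on $A_1$. Suppose that $s=\dim Z\ge0$. Then $c_1(A)\ge n-s$. The pairs $(x,\ell)$ with $x\in Z\cap\ell$ form a projective variety of dimension $s+n-1$. For each of them, the composite
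\[
\tH^0(E'_\ell(-1))\lra\tH^0(\sco_\ell(1))\lra\sco(1)|_x
\]
is surjective, because $\tH^1(E_\ell(-1))=0$. It vanishes on $\tH^0(A_\ell(-1))$. Now the spaces $\tH^0(P(\sco(b))_\ell(-1))$ form the bundle $(S^{b-1}\mathscr Q\otimes\det\mathscr Q)^\vee$. So we obtain a nowhere vanishing section of an ample bundle of rank $c_1(B)$ on the variety of pairs. Hence $c_1(B)\ge s+n$ and $c_1\ge2n-2$, a contradiction.

Thus $Z=\emptyset$. It follows that $E$ is the direct sum of a summand of $A$ and of an extension of $P(B)$ by $\Omega_{\p^n}(2)$. This extension splits: $\Omega_{\p^n}(2)$ is $0$-regular, so $\tH^1(P(B)^\vee\otimes\Omega_{\p^n}(2))=0$.
\end{proof}

\section{Reduction to the case of small Chern classes}\label{S:small}

In this section we consider sequences of bundles on spaces $\p^n$ with $n\to\infty$. We omit the index of the sequence and pass freely to subsequences. The symbols $O$ and $o$ refer to $n\to\infty$. The goal is Prop.~\ref{P:small}, for which we need two lemmas.

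\begin{lemma}\label{L:sub}
Let $E$ be a globally generated vector bundle of rank $r$ on $\p^n$. Let $F\subset E$ be a saturated subsheaf of rank $k$ and degree $f\ge0$, and let $Z$ be the locus where $F$ is not a subbundle. With $N_j$ as in \eqref{E:N}, put $\sigma_j=N_j-fN_{j-1}$ for $1\le j\le n$.

\emph{(a)} $\sigma_j\ge0$. In particular $N_j\ge f^j$.

\emph{(b)} The sequence $(\sigma_j)$ is log-concave without internal zeros.

\emph{(c)} If $\sigma_j<N_{j-1}$, then $\dim Z<j-1$.
\end{lemma}

\begin{proof}
We may assume $k<r$. The set $Z$ has codimension $\ge2$, and it is the zero locus of $\sco(f)\to\bigwedge^kE$. The induced section of $(\det Q)(-f)$ on $\mathbb G$ defines a divisor $Y$. Over $\p^n\setminus Z$ this is a bundle of Schubert divisors, so $Y$ is reduced and irreducible. One has
\[
\sigma_j=\int_Yc_k(Q)^{r-k}c_1(Q)^{j-1}h^{n-j},
\]
and (a) follows because $Q$ is globally generated.

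The class $c_k(Q)^{r-k}\cap[Y]$ is represented by the zero locus of $r-k$ general sections of $Q$. The family of all these zero loci is a vector bundle over $Y$, hence irreducible. So the components of a general member are conjugate under monodromy, and they have the same intersection numbers. The Khovanskii--Teissier inequalities on one component give (b).

For (c), suppose that $Z$ contains a variety $Z'$ of dimension $j-1$. Let $V$ be the cone over $Z'$ with a general vertex. Then $\dim V=j$, $\deg V\le\deg Z'$ and $V\not\subset Z$. The divisor cut out by $Y$ on $\pi^{-1}(V)$ contains $\pi^{-1}(Z')$. Intersecting it with $c_k(Q)^{r-k}c_1(Q)^{j-1}$ gives $\sigma_j\deg V\ge N_{j-1}\deg Z'$, so $\sigma_j\ge N_{j-1}$.
\end{proof}

We shall use the theorem of Grauert, M\"ulich and Spindler \cite[Chap.~II, \S2.1]{oss} in the following form. If a vector bundle has generic splitting type $a_1\ge a_2\ge\cdots$ and $a_k-a_{k+1}\ge2$, then it has a saturated subsheaf of rank $k$ and generic splitting type $(a_1,\dots,a_k)$.

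\begin{lemma}\label{L:bounded}
Consider a sequence of globally generated vector bundles $F$ on $\p^n$, of fixed rank $k$ and with $c_1=O(n)$. If the generic splitting type $a_1\ge\dots\ge a_k$ satisfies $a_1-a_k=o(n)$, then $F$ is a direct sum of line bundles for $n\gg0$.
\end{lemma}

\begin{proof}
Write $c(F)=\prod_{i=1}^k(1+x_ih)$ with $x_i\in\C$, and put $y_i=\re x_i$, with $y_1\ge\dots\ge y_k$. Since $0\le c_j\le c_1^j$, one has $|x_i|=O(n)$.

\claim{1}{$\delta:=\frac12(\sum a_i^2-\sum x_i^2)\le o(n)$.}
Indeed, the minors of order $\le m:=\lfloor n/k\rfloor$ of the matrix $(c_{j-i})$ are zero or skew Schur polynomials of degree $\le n$. So they are non-negative. A theorem of Schoenberg \cite{sch} says that a polynomial $\sum_{j\le k}c_jz^j$ with this property has no zero in the sector $|\arg z|<\pi m/(m+k-1)$. Hence $y_i\ge0$ and $\operatorname{Im}x_i=O(1)$.

We show next that
\begin{equation}\label{E:maj}
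a_1+\dots+a_j\le y_1+\dots+y_j+O(1) .
\end{equation}
The two sums are equal for $j=0$ and $j=k$, and the second one is concave in $j$. So it suffices to treat the $j$ with $a_j-a_{j+1}\ge2$. In that case $\bigwedge^jF$ contains $\sco(f)$, with $f=a_1+\dots+a_j$. The numbers $s_i=s_i(\bigwedge^jF)$ then satisfy $s_i\ge fs_{i-1}$, by Lemma~\ref{L:sub}(a).

Let $\xi$ be the largest modulus of the $w=\binom kj$ Chern roots of $\bigwedge^jF$, and put $M=\lfloor n/w\rfloor$. The numbers $s_0,s_M,\dots,s_{wM}$ satisfy the linear recurrence whose characteristic roots are the $M$th powers of these Chern roots. Therefore
\[
s_{wM}\le\sum_{i=1}^w\binom wi\xi^{iM}s_{(w-i)M}\le\bigl((1+(\xi/f)^M)^w-1\bigr)s_{wM} .
\]
Thus $(\xi/f)^M\ge2^{1/w}-1$, so $f\le\xi+O(1)$. This gives \eqref{E:maj}. Summation by parts now yields
\[
2\delta\le\textstyle\sum(a_i^2-y_i^2)+O(1)\le2\sum a_i(a_i-y_i)+O(1)\le O(a_1-a_k+1),
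\]
which proves the claim.

\medskip

Fix a line $\ell_0$ of generic splitting type and a point $p\in\ell_0$. Let $\Pi$ be any plane containing $\ell_0$. Riemann--Roch, together with \eqref{E:h0} for $F_\Pi$ and its dual, gives $\h^1(F_\Pi(l))\le\delta$ for all $l$. Hence, for any line $\ell\subset\Pi$, both $\h^0(F_\ell(-a_1-1))$ and $\h^0(F^\vee_\ell(a_k-1))$ are $\le\delta$. So on every line through $p$ the twists of $F$ lie in $[a_k-\delta,a_1+\delta]$.

\claim{2}{$\delta\le0$ for $n\gg0$.}
Indeed, among the splitting types of $F$ on the lines through $p$, choose one, $(a'_i)$, with $\sum a_i'^2$ maximal. The lines through $p$ of this type form a closed subset $\Sigma\subset\p^{n-1}$, by semicontinuity. Its codimension is at most the dimension $\h^1(F_\ell\otimes F^\vee_\ell)=o(n)$ of the versal deformation of $F_\ell$, $\ell\in\Sigma$.

The fibre at $p$ of the Harder--Narasimhan filtration of $F_\ell$ defines a morphism from $\Sigma$ to a flag variety of bounded dimension. This morphism contracts a curve. Let $X\to C$ be the family of lines over the normalization $C$ of that curve. The pull-back of $F$ to $X$ is filtered by bundles $\sco(a'_i)\otimes V_i$, with $V_i$ coming from $C$. Restricting to the section lying over $p$, one sees that the $V_i$ are trivial. Since $h^2>0$ on $X$, one gets $\sum x_i^2=\sum a_i'^2\ge\sum a_i^2$.

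\medskip

Thus $\tH^1_*(F_\Pi)=0$, and $F$ splits by the theorems of Horrocks \cite[Chap.~I, \S2.3]{oss}.
\end{proof}

\begin{prop}\label{P:small}
Let $\e>0$. Suppose that there is a sequence of globally generated vector bundles $E$ on $\p^n$, with $c_1\le\kappa n+o(n)$, none of which satisfies $(*)$. Then there are such a sequence and an integer $j_0$ for which, in addition,
\[
c_j(E)\le(\e n)^j\quad\text{and}\quad s_j(E)\le(\e n)^j\qquad\text{for } j_0\le j\le n .
\]
\end{prop}

\begin{proof}
We may assume that $s_j(E)/n^j$ has a limit $\bar s_j$, for every $j$. Put $\bar s_j=0$ for $j<0$. By Remark~\ref{R:P}(c), all the minors of the matrix $(\bar s_{j-i})$ are non-negative. The theorem of Aissen--Schoenberg--Whitney and Edrei \cite{ed} says that in this case
\[
H(z):=\sum\bar s_jz^j=e^{\gamma z}\prod_{i\ge1}\frac{1+\beta_iz}{1-\alpha_iz},
\]
where $\gamma\ge0$ and $\alpha_1\ge\alpha_2\ge\dots\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$ are summable. Passing to $P(E)$ replaces $H(z)$ by $1/H(-z)$, so it exchanges the $\alpha_i$ and the $\beta_i$. Passing to $E\oplus n\sco(1)$ changes only $\gamma$.

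\claim{1}{Fix $k$, and let $\bar N_j$ be the limit of $n^{-j}\sum_{|\lambda|=j,\ \lambda_{k+1}=0}f^\lambda s_\lambda(E)$. With $\alpha=\alpha_1+\dots+\alpha_k$, one has
\[
\limsup\bar N_j^{1/j}\le\alpha,\qquad\limsup|\bar N_j-\alpha\bar N_{j-1}|^{1/j}\le\alpha-\alpha_k+\alpha_{k+1} .
\]}
Indeed, for a Laurent polynomial $g$, let $\phi(g)$ be the mean value of $g(z)H(1/z)$ on a large circle. Thus $\phi(z^j)=\bar s_j$. The formulae of Frobenius and of Jacobi--Trudi give
\[
\bar N_j=\phi^{\otimes k}\Bigl((z_1+\dots+z_k)^j\,\Delta\,\textstyle\prod_lz_l^{1-l}\Bigr),\qquad\Delta=\det(z_l^{i-1})_{1\le i,l\le k} .
\]
Put $p_i(z)=(z-\alpha_1)\cdots(z-\alpha_i)$. Then $\Delta=\det(p_{i-1}(z_l))$. Replacing $p_{k-1}$ by $p_k$ in this determinant gives $(z_1+\dots+z_k-\alpha)\Delta$. The function $p_{i-1}(z)H(1/z)$ is holomorphic for $|z|>\alpha_i$. Expand the determinants and, in each term, shrink the circle carrying the factor $p_{i-1}$ to a radius close to $\alpha_i$. Both estimates follow.

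\medskip

Let $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$ be the generic splitting types of $E$ and $P(E)$, completed by zeros. We may assume that $a_i/n\to\bar a_i$ and $b_i/n\to\bar b_i$.

\claim{2}{$\bar a_i=\alpha_i$ for all $i$.}
Indeed, if $\bar a_k>\bar a_{k+1}$, then $E$ has a saturated subsheaf of rank $k$ and degree $a_1+\dots+a_k$. Lemma~\ref{L:sub}(a) and Claim~1 give $\sum_{i\le k}\bar a_i\le\sum_{i\le k}\alpha_i$. By concavity this holds for all $k$. Summing by parts,
\[
\textstyle\sum\alpha_i^3-\sum\bar a_i^3\ge3\sum\bar a_i^2(\alpha_i-\bar a_i)\ge0,
\]
and the first inequality is strict unless $\bar a_i=\alpha_i$ for all $i$. In the same way, $\sum\beta_i^3\ge\sum\bar b_i^3$.

On a general $3$-plane $\Pi$ one has $\h^2(E_\Pi(-2))=\h^0(P(E)_\Pi(-2))$. So \eqref{E:h0} gives
\[
\chi(E_\Pi(-2))\le\sum\binom{a_i+1}3+\sum\binom{b_i+1}3 .
\]
By Riemann--Roch, $6\chi(E_\Pi(-2))+c_1$ is the sum of the cubes of the Chern roots of $E$. Divide by $n^3$ and use $a_i,b_i\le c_1/i$ to pass to the limit. The result is $\sum\alpha_i^3+\sum\beta_i^3\le\sum\bar a_i^3+\sum\bar b_i^3$, and the claim follows.

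\claim{3}{If $\alpha_1>0$, then on a linear subspace $\Lambda$ of dimension $n-o(n)$ the bundle $E_\Lambda$ has a subbundle which is a direct sum of line bundles and has degree $\ge\alpha_1n-o(n)$.}
Indeed, define $k$ by $\alpha_1=\dots=\alpha_k>\alpha_{k+1}$. By Claim~2, $E$ has a saturated subsheaf $F$ of rank $k$ whose generic splitting type has all its entries equal to $\alpha_1n+o(n)$. Apply Lemma~\ref{L:sub} to $F\subset E\oplus n\sco(1)$. For this pair $\sigma_1\ge n$ and $f/n\to\alpha=k\alpha_1$.

Choose $\theta$ with $\alpha-\alpha_k+\alpha_{k+1}<\theta<\alpha$. By Claim~1 there is a fixed $j_1>1$ such that
\[
\sigma_j\le\sigma_1(\theta n)^{j-1}
\]
for $j=j_1$ and $n\gg0$. By log-concavity, the inequality then holds for all $j\ge j_1$. For $j=\lceil\sqrt n\rceil$ and $n\gg0$ this gives $\sigma_j<f^{j-1}\le N_{j-1}$, so $\dim Z\le\sqrt n$.

Hence $F_\Lambda$ is a subbundle of $E_\Lambda$ on a general $\Lambda$ of dimension $n-o(n)$. The bundle $F_\Lambda^\vee(c_1(E))$ is a quotient of an exterior power of $E_\Lambda$, so it is globally generated. It splits by Lemma~\ref{L:bounded}. This proves Claim~3.

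\medskip

If $\alpha_1\ge\e$, replace $E$ by $E_\Lambda/F_\Lambda$. If $\beta_1\ge\e$, do the same with $P(E)$. By Lemma~\ref{L:lift} the new bundles do not satisfy $(*)$, and $\lim c_1/n$ has decreased by at least $\e$. After finitely many steps $\alpha_1,\beta_1<\e$. Then the radii of convergence of $H(z)$ and of $1/H(-z)$ exceed $1/\e$. So the required inequalities hold for some fixed $j=j_0$ and $n\gg0$. They follow for $j\ge j_0$ from Remark~\ref{R:P}(c), applied to $E$ and to $P(E)$.
\end{proof}

\section{The case $c_1\le 11n/9$}\label{S:main}

We shall project $E$ to a bundle of rank $c_1$ on $\p^{n-1}$ and apply the following result to it.

\begin{prop}\label{P:betti}
Let $\eta>0$ be sufficiently small and $n$ sufficiently large. Let $F$ be a vector bundle of rank $r\le1.223\,n$ on $\p^{n-1}$. Assume that both $G=F$ and $G=F^\vee$ satisfy:
\begin{enumerate}
\item[(i)] $\tH^q_*(G)=0$ for $\eta n\le q\le n/2$;
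\item[(ii)] $\tH^q(G(l))=0$ for $0\le q\le n/2$ and $l\le-2\eta n$;
\item[(iii)] $\tH^q(G(l))=0$ for $1\le q\le n/2$ and $l\ge0.224\,n$.
\end{enumerate}
Then $\tH^q_*(F)=0$ for $2\le q\le n-3$.
\end{prop}

\begin{proof}
Put $m=n-1$ and $T=\lceil2\eta n\rceil$. Suppose that the conclusion fails. Let $b$ be the largest $q\le n/2$ with $\tH^q_*(F\oplus F^\vee)\neq0$. Then $2\le b<\eta n$, and we may assume $\tH^b_*(F)\ne0$.

Let $S$ be the coordinate ring of $\p^m$, a polynomial ring in $n$ variables. Lemma~\ref{L:horrocks} gives a minimal complex $L$ of graded free $S$-modules, in degrees $-b,\dots,b$, such that $\tH^q(L)=\tH^q_*(F)$ and $\tH^q(L^\vee)=\tH^q_*(F^\vee)$ for $q\le b$. A generator of $L$ of maximal twist is a cycle and not a boundary, and the same is true for $L^\vee$. So (ii) shows that all the twists of $L$ lie in $[-T,T]$.

The cokernel of $L^{b-1}\to L^b$ is non-zero and of finite length. The bound on the height of an ideal of maximal minors gives
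\begin{equation}\label{E:lower}
\rk L^{b-1}-\rk L^b\ge n-1 .
\end{equation}
We shall contradict this inequality.

\claim{1}{$2^b\le r$.}
Indeed, for integers $z_1>\dots>z_m$, let $\gamma^z_{q,l}=\prod_i|l-z_i|/m!$ if exactly $q$ of the $z_i$ exceed $l$, and $\gamma^z_{q,l}=0$ otherwise. By \cite[Theorem~0.5]{es}, there is a finite decomposition $\h^q(F(l))=\sum_zw_z\gamma^z_{q,l}$ with $w_z>0$. Comparing Hilbert polynomials gives $\sum w_z=r$.

Let $l_0$ be minimal with $\tH^b(F(l_0))\ne0$. Then $|l_0|\le T$. Consider a sequence $z$ occurring in the decomposition with $\gamma^z_{b,l_0}\ne0$. The minimality of $l_0$ gives $z_{b+1}=l_0-1$. The integers $z_{b+1},\dots,z_{m-b}$ are consecutive, because $\tH^q_*(F)=0$ for $b<q<m-b$. Applying (iii) to the first gap of $z$ gives $z_1\le0.224\,n+b$. Applying it, through Serre duality, to the last gap, if there is one below $z_{m-b}$, gives $z_m\ge-1.224\,n-b$. If there is no such gap, this bound is clear. For small $\eta$ it follows that
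\[
\gamma^z_{b,l_0}\le(n/4)^b\,(m-2b)!\,(5n/4)^b/m!\le2^{-b} .
\]
Hence $1\le\h^b(F(l_0))\le2^{-b}r$.

\medskip

From now on $l=\lfloor0.23\,n\rfloor$, $N=\dim S_l$, and $\rk L=\sum\rk L^j$. Put $Q_i=S/S_{>i}$. Unadorned tensor products of graded $S$-modules are taken over $\C$, with a linear form $x$ acting as $x\otimes1+1\otimes x$. The dual of a module $Y$ of finite length is denoted by $Y^*$, with the transposed action. For any graded module $Y$, the module $S\otimes Y$ is free on the subspace $1\otimes Y$, as one sees by filtering by the degree in the first factor.

\claim{2}{There is $c>0$, independent of $n$, with the following property. If $X=X_1\otimes\dots\otimes X_b\otimes X'$, where each $X_i$ is $Q_l$ or $Q_{l-1}$ and $X'$ is a product of $b$ factors $Q_l^*$ or $Q_{l-1}^*$, then
\[
\textstyle\sum_{j\ne0}\dim\tH^j(L\otimes_SX)\le e^{-cn}N^{2b}\rk L .
\]}
Indeed, the dual of $L\otimes_SX$ is $L^\vee\otimes_SX^*$, so it suffices to treat $j\ge1$. Write $X_i=S/I_i$. There is an exact sequence
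\[
0\to I_1\otimes\dots\otimes I_b\otimes X'\to S\otimes Y_b\to\dots\to S\otimes Y_1\to X\to0,
\]
where $Y_i=I_1\otimes\dots\otimes I_{i-1}\otimes X_{i+1}\otimes\dots\otimes X_b\otimes X'$. Tensor it with $L$. The left-hand term does not contribute to $\tH^j(L\otimes_SX)$, since $L^{j+b}=0$. So the Hilbert function of $\tH^j(L\otimes_SX)$ is bounded by that of
\[
\textstyle\bigoplus_{i=1}^b\tH^{j+i-1}(L)\otimes Y_i .
\]

Let $\theta=l/(l+n-1)\in[1/6,1/4]$. For a graded vector space $Y$ put $\|Y\|=\sum_i\theta^i\dim Y_i$, where $Y_i$ now denotes the part of degree $i$. This is multiplicative on tensor products. The numbers $p_i=\theta^i\dim S_i$ satisfy $p_i/p_{i-1}=\theta(i+n-1)/i$. Hence they are largest for $i=l$, and
\[
\|S\|\le2nN\theta^l,\qquad\sum_{i\le0.226\,n}p_i\le e^{-c_0n}N\theta^l
\]
for an absolute constant $c_0>0$. Since $\dim S_{i-1}\le\theta\dim S_i$ for $i\le l$, one also has $\|Q_l^*\|\le2N\theta^{-l}$.

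Take $\eta$ so small that $T\le0.002\,n$ and $6^{3T}\le e^{c_0n/2}$. By (iii), $\|\tH^q(L)\|\le\theta^{-T}e^{-c_0n}N\theta^l\rk L$ for $q\ge1$. Therefore
\[
\|\tH^j(L\otimes_SX)\|\le b(4n)^b\,\theta^{-T}e^{-c_0n}N^{2b}\rk L .
\]
So the part of $\tH^j(L\otimes_SX)$ of degree $\le2T$ has dimension at most $b(4n)^be^{-c_0n/2}N^{2b}\rk L$.

On the other hand, the Hilbert series of $X$, evaluated at $2$, is at most $(2N2^l)^b(2N2^{-l})^b$. So the part of degree $>2T$ has dimension at most
\[
\rk L\cdot\dim X_{>T}\le2^{-T}4^bN^{2b}\rk L .
\]
Since $b=O(\log n)$ by Claim~1, Claim~2 follows.

\medskip

The complex $Q_l\to Q_{l-1}$, placed in degrees $0,1$, is quasi-isomorphic to $N$ copies of the residue field of $S$. So is its dual, placed in degrees $-1,0$. Let $X^\bullet$ be the tensor product of $b$ copies of each. By the minimality of $L$, the $j$th cohomology of the total complex of $L\otimes_SX^\bullet$ has dimension $N^{2b}\rk L^j$.

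With $\rho=l/n$ one has $\dim Q_l=(1+\rho)N$ and $\dim Q_{l-1}=\rho N$. Putting $x=\rho(1+\rho)\le0.2829$, we get
\[
\textstyle\sum_p y^p\dim X^p=N^{2b}(xy^{-1}+1+2x+xy)^b .
\]

Consider the spectral sequence $E_1^{p,q}=\tH^q(L\otimes_SX^p)$. By Claim~2, its terms with $q\neq0$ have total dimension at most $N^{2b}\Delta$, where $\Delta=4^be^{-cn}\rk L$. Moreover, $\sum_q(-1)^q\dim E_1^{p,q}=r\dim X^p$. Comparing total dimensions gives
\[
\rk L\le r(1+4x)^b+2\Delta .
\]
By Claim~1, $\rk L$ is therefore bounded by a power of $n$, and $\Delta\to0$.

Finally, the alternating sum of the dimensions in total degrees $b-1,b,b+1,\dots$ cannot increase from one page of a spectral sequence to the next. Hence
\begin{align*}
\rk L^{b-1}-\rk L^b&\le rN^{-2b}(\dim X^{b-1}-\dim X^b)+2\Delta\\
&=r\,x^{b-1}\bigl(b+(2b-1)x\bigr)+2\Delta .
\end{align*}
For $b\ge2$ the coefficient of $r$ is largest when $b=2$, and it is then $x(2+3x)<0.806$. Since $1.223\cdot0.806<0.99$, this contradicts \eqref{E:lower}.
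\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:inner}, it suffices to show that, for $n\gg0$, every globally generated vector bundle on $\p^n$ with $c_1\le11n/9$ satisfies $(*)$. Suppose that this is false. Fix $\eta<1/4$ as in Prop.~\ref{P:betti}, and then $\e<\eta$ as in Prop.~\ref{P:van}. Consider the sequence of bundles $E$ given by Prop.~\ref{P:small}. For $n\gg0$ one has $n/2<c_1\le1.223\,n$, the first inequality coming from Remark~\ref{R:P}(b).

Both $E$ and $P(E)$ satisfy the hypothesis of Prop.~\ref{P:van}. Taking into account \eqref{E:dual} and \eqref{E:griff}, the group $\tH^q(G(l))$ vanishes, for $G=E$ and for $G=P(E)$, in each of the following cases:
\begin{enumerate}
\item[(1)] $q\ge\eta n$ and $l\ge\eta n-n$;
\item[(2)] $0\le q\le n/2$ and $l\le-\eta n-1$;
\item[(3)] $q\ge1$ and $l\ge0.223\,n$.
\end{enumerate}
For $q=0$ in (2), note that a non-zero section of $G(l)$ would give $s_j(G)\ge|l|^j$, by Lemma~\ref{L:sub}(a).

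Now $\rk E$ general sections define an exact sequence
\[
0\lra(\rk E)\sco\lra E\lra\mathscr L\lra0,
\]
where $\mathscr L$ is a Cohen--Macaulay sheaf of dimension $n-1$ and degree $c_1$. Let $F$ be its direct image under the projection from a point outside its support. Then $F$ is a vector bundle of rank $c_1$ on $\p^{n-1}$. The exact sequence and Serre duality give
\[
\tH^q(F(l))\simeq\tH^q(E(l)),\qquad\tH^q(F^\vee(l))\simeq\tH^q(P(E)(l-1))
\]
for $1\le q\le n-2$, and also for $q=0$, $l<0$. By (1), (2) and (3), $F$ satisfies the hypotheses of Prop.~\ref{P:betti}. Hence $E$ satisfies $(*)$, a contradiction.
\end{proof}

\appendix
\section{A vanishing theorem for bundles with a small Chern class}\label{A:van}

If $E$ is globally generated and $c_{k+1}(E)=0$, then Le Potier's theorem gives $\tH^q(E(l))=0$ for $q\ge k$ and $l\ge-n$. We show that almost the same conclusion holds when $c_{k+1}(E)$ is merely small.

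\begin{prop}\label{P:van}
Let $0<\eta<1/4$, and let $\e>0$ satisfy $\e^\eta<\eta/400$. Let $n$ be sufficiently large and $k=\lfloor\eta n\rfloor$. If $E$ is a globally generated vector bundle on $\p^n$ with $n/2\le c_1\le2n$ and $c_{k+1}\le(\e n)^{k+1}$, then $\tH^q(E(l))=0$ for $q\ge k$ and $l\ge k-n$.
\end{prop}

We need a crude version of the algebraic Morse inequalities \cite{an}, valid in any characteristic.

\begin{lemma}\label{L:morse}
Let $Y$ be a projective scheme of pure dimension $n$ over an algebraically closed field. Let $B$ be a Cartier divisor and $\Delta$ an effective Cartier divisor on $Y$. Let $H$ be a $\Q$-divisor such that $H\pm B$ and $H\pm(B-\Delta)$ are nef. Then
\[
\limsup_{m\to\infty}m^{-n}\,\h^q(\sco_{m\Delta}(mB))\le3^{n-1}(H^{n-1}\cdot\Delta)/(n-1)! .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $H=\lambda H_0$, with $H_0$ very ample. The sheaf $\sco_{m\Delta}(mB)$ is filtered by the $m$ line bundles $\mathscr N=\sco_\Delta(mB-i\Delta)$, $0\le i<m$, and $mH\pm\mathscr N$ is nef. By Fujita's vanishing theorem \cite[Theorem~1.4.35 and Remark~1.4.36]{laz}, all these line bundles are $M$-regular with respect to $H_0$, with $M=\lambda m+O(1)$.

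Let $\Delta_q$ be the section of $\Delta$ by $q$ general hyperplanes. For $q\ge1$ and $j\le M$,
\[
\h^q(\mathscr N(jH_0))\le\textstyle\sum_{j<j'\le M}\h^{q-1}(\mathscr N(j'H_0)_{\Delta_1}) .
\]
Iterating, one gets $\h^q(\mathscr N)\le\binom Mq\h^0(\mathscr N(MH_0)_{\Delta_q})$. The last factor is an Euler characteristic. By Riemann--Roch it is at most
\[
(2\lambda m)^{n-1-q}(H_0^{n-1}\cdot\Delta)/(n-1-q)!+O(m^{n-2-q}),
\]
uniformly in $i$. One concludes using $\binom{n-1}q2^{n-1-q}\le3^{n-1}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:van}]
Factoring out a trivial subbundle or adding a trivial summand, we may assume that $E$ has rank $n$. By \eqref{E:griff} we may assume $l<n$. Put $t=l+n+1-k$, so that $1\le t\le2n\le4c_1$.

Choose general sections $\sigma_1,\dots,\sigma_{n-1}$ of $E$. Let $\mathscr I_j$ be the ideal of the zero scheme of $\sigma_1\wedge\dots\wedge\sigma_{n-j}$. Thus $\mathscr I_1\subset\dots\subset\mathscr I_n=\sco$. Let $X$ be the blow-up of $\p^n$ along the product of these ideals, and write $\mathscr I_j\sco_X=\sco_X(-D_j)$. Then $D_1\ge\dots\ge D_n=0$.

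On $X$ there are locally free quotients $E=Q_n\to\dots\to Q_1$, where $Q_j$ has rank $j$ and kills $\sigma_1,\dots,\sigma_{n-j}$. The divisors $A_j=c_1(Q_j)=c_1h-D_j$ are base point free. Put $A_0=0$. The kernel of $Q_j\to Q_{j-1}$ is $\sco(A_j-A_{j-1})$.

\claim{1}{$\Gamma:=c_1^n-A_k^n\le(4n)^n\e^{k+1}$. For $j>k$, the divisor $H_j=th+A_j+A_{j-1}$ satisfies $H_j^{n-1}\cdot(D_{j-1}-D_j)\le6^{n-1}\Gamma$.}
Indeed, consider the zero locus in $\mathbb G$ of the sections $\sigma_1,\dots,\sigma_{n-k}$ of $Q$. It is smooth of dimension $n$. The family of all such zero loci is irreducible, so the points where the $\sigma_i$ are independent in $E$ are dense in it. Hence $X$ maps birationally onto it, and $A_k^n=N_n$. By \eqref{E:N},
\[
\Gamma=\sum_{|\lambda|=n,\ \lambda_{k+1}>0}f^\lambda s_\lambda(E)\le\binom n{k+1}\sum_{|\lambda|=n} f^{\lambda/(1^{k+1})}s_\lambda(E)=\binom n{k+1}c_{k+1}c_1^{n-k-1} .
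\]
The inequality holds because a standard tableau is determined by the first $k+1$ entries of its first column and by the relative order of the other entries. This gives the first assertion.

The divisors $A_k,\dots,A_n=c_1h$ are nef, and their successive differences are effective. So every product of $n$ of them lies between $A_k^n$ and $c_1^n$. The second assertion follows by expanding $H_j^{n-1}\cdot(A_j-A_{j-1})$.

\medskip

Let $v_k$ be the volume of $\{y\in[0,1]^n: k-1\le\sum y_i\le k\}$. The Eulerian numbers $n!\,v_i$ increase for $i\le n/2$. Hence $kv_k\ge v_1+\dots+v_k\ge(k/n)^n$.

\claim{2}{$v_k\,\h^q(E(l))\le n\,18^{n-1}\Gamma/(n-1)!$.}
Indeed, put $D=\sum D_j$. For $N\gg0$ the $\Q$-divisor $th-D/N$ is ample on $X$. Fix such an $N$. Choose a finite covering $Y\to X$, of some degree $\nu$, on which $D=ND'$ with $D'$ an effective Cartier divisor \cite[Section~4.1]{laz}. The bundle $Q_k(th-D')$ is ample on $Y$.

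Spread out these data and reduce them modulo a general large prime $p$. This does not change $\h^q(E(l))$. Let $m$ run through the powers of $p$, and write $\mathscr E^{(m)}$ for the corresponding Frobenius pull-back of $\mathscr E$. Arapura's theorem \cite[Theorem~6.1]{ar} says that an ample bundle $\mathscr E$ of rank $k$ on a complex projective variety has Frobenius amplitude $<k$. In particular, on a general reduction, $\tH^q(\mathscr E^{(m)})=0$ for $q\ge k$ and $m\gg0$. Applied to $Q_k(th-D')$, this gives
\[
\h^q(Y,Q_k^{(m)}(mth))\le\textstyle\sum_{j\le k}\h^q\bigl(\sco_{mD'}(m(th+A_j-A_{j-1}))\bigr) .
\]
Apply Lemma~\ref{L:morse}, taking for $H$ the pull-back of a fixed sufficiently ample divisor on $X$. The right-hand side is at most $C\nu m^n/N+o(m^n)$, with $C$ independent of $N$ and $p$.

For $j>k$ put $\Delta=D_{j-1}-D_j$ and $B=th+\Delta$. Since $h$ is nef, $\h^q(Y,\sco(mth))=o(m^n)$. So Lemma~\ref{L:morse}, with $H=H_j$, and Claim~1 give
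\[
\h^q(Y,\sco(mB))\le\nu\,18^{n-1}\Gamma m^n/(n-1)!+o(m^n) .
\]
Adding up these estimates, we obtain
\[
\h^q(Y,E^{(m)}(mth))\le\nu m^n\bigl(n\,18^{n-1}\Gamma/(n-1)!+C/N\bigr)+o(m^n) .
\]

If $\mathscr G$ is a torsion sheaf on $\p^n$, then $\h^i(E^{(m)}(mt)\otimes\mathscr G)=O(m^{n-1})$, as one sees by resolving $E$ by direct sums of line bundles. By the Leray spectral sequence, the left-hand side of the last inequality is therefore $\nu\,\h^q(\p^n,E^{(m)}(mt))+O(m^{n-1})$.

The direct image of $\sco(mt)$ under the $m$th power Frobenius is a direct sum of line bundles. The multiplicity of $\sco(l)$ in it is the number of monomials of degree $m(n+1-k)$ in $n+1$ variables with all exponents $<m$. This number is $v_km^n+o(m^n)$. By the projection formula,
\[
\h^q(\p^n,E^{(m)}(mt))\ge(v_km^n+o(m^n))\,\h^q(E(l)) .
\]
Letting $m\to\infty$ and then $N\to\infty$ proves Claim~2.

\medskip

Since $n/k\le2/\eta$ and $n^n/(n-1)!\le ne^n$, the two claims give
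\[
\h^q(E(l))\le n^3(400/\eta)^n\e^{\eta n} .
\]
This is $<1$ for $n\gg0$.
\end{proof}

\end{document}
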